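\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{The Schoen--Simon--Yau and Bellettini theorems\\ via a Hardy inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a properly immersed two-sided stable minimal hypersurface of $\R^{n+1}$ with Euclidean area growth is flat when $n\leq 6$. The result is due to Schoen--Simon--Yau for $n\leq 5$ and to Bellettini for $n=6$. By computing the divergence of one explicit vector field we obtain a Hardy inequality with weight $|A|^2$, and flatness follows from one choice of test function. The proof uses no iteration, Sobolev inequality, compactness theorem or classification of cones.

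Together with the classical mean value inequality, the same estimate also gives Bellettini's curvature estimates and his $\varepsilon$-regularity theorem for the second fundamental form.
\end{abstract}

\section{Introduction}

In 1975 Schoen--Simon--Yau \cite{SSY} classified stable minimal immersions with Euclidean area growth in dimensions $n\leq 5$, by a direct integral estimate. The case $n=6$ was settled almost fifty years later by Bellettini \cite[Theorem 1]{Bel}, by means of De Giorgi iteration and geometric measure theory. We show that a direct integral estimate suffices in this case too, and so give an elementary proof of the full result:

\begin{thm}[Bernstein-type theorem]
\label{thm:Bernstein}
Let $2\leq n\leq 6$, and let $M$ be a smooth two-sided stable minimal hypersurface, properly immersed in $\R^{n+1}$. Suppose that, for some $\Lambda<\infty$ and all $R>0$, we have $\Hc^n(M\cap B_R(0))\leq \Lambda R^n$. Then the second fundamental form $A$ vanishes identically, and $M$ is a union of affine hyperplanes.
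\end{thm}

The argument is local, and yields interior estimates without a blow-up procedure:

\begin{thm}[Pointwise curvature estimates]
\label{thm:curv}
Let $2\leq n\leq 6$, and let $M$ be a smooth two-sided stable minimal hypersurface, properly immersed in an open set $U\subset\R^{n+1}$. The following hold with an absolute constant $C$.
\begin{itemize}
\item[(i)] If $B_{2R}(0)\subset U$ and $E=(2R)^{2-n}\int_{M\cap B_{2R}(0)}|A|^2$, then
\[\sup_{M\cap B_{R/2}(0)}|A|\leq \frac{C}{R}\big(E^{1/2}+E^{12}\big).\]
\item[(ii)] If $B_{4R}(0)\subset U$ and $\Hc^n(M\cap B_{4R}(0))\leq\Lambda(4R)^n$, then
\[\sup_{M\cap B_{R/2}(0)}|A|\leq \frac{C}{R}(1+\Lambda)^{12}.\]
\end{itemize}
\end{thm}

\begin{oss}
Statement (ii) contains \cite[Theorem 2]{Bel}. For small $E$, statement (i) is the $\varepsilon$-regularity theorem \cite[Theorem 3]{Bel}. We thus recover the three theorems of Part I of \cite{Bel}. Part II of that paper, on sheeting theorems in arbitrary dimension, is a separate matter and is not addressed here.
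\end{oss}

Before \cite{Bel}, the case $n=6$ of Theorem \ref{thm:Bernstein} was known for embeddings, by Schoen--Simon \cite{SchSim}, and for immersions with density less than $3$ at infinity, by Wickramasekera \cite{Wic}. The statement is false for $n\geq 7$, see \cite{HS}. Bellettini's proof first obtains $\varepsilon$-regularity from the Michael--Simon inequality and a De Giorgi iteration. It then verifies the smallness hypothesis near hyperplanes, classical cones and unions of hyperplanes, and concludes by varifold compactness, Federer's dimension reduction and Simons' theorem on stable cones \cite{Simons}. Florit-Simon \cite{Flo} later showed that intrinsic and extrinsic area bounds are equivalent, which extends the theorem to intrinsic area growth.

The area hypothesis can in fact be dropped. This is due to do Carmo--Peng \cite{dCP}, Fischer-Colbrie--Schoen \cite{FCS} and Pogorelov \cite{Pog} for $n=2$, to Chodosh--Li \cite{CL} for $n=3$, to Chodosh--Li--Minter--Stryker \cite{CLMS} for $n=4$, and to Mazet \cite{Maz} for $n=5$. The case $n=6$ is the subject of the recent preprint of Hong--Li--Wang \cite{HLW}, which proceeds by a continuation argument, in several stages, for moments of the Green function, and relies on computer-verified algebraic inequalities. These results also remove the dependence on $\Lambda$ in Theorem \ref{thm:curv}(ii). We use none of them: our contribution is the simplicity of the proof under an area bound.

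\medskip

After taking a product with a Euclidean factor, it is enough to treat $n=6$. Theorems \ref{thm:Bernstein} and \ref{thm:curv} then follow from a decay estimate, which requires no smallness assumption:

\begin{thm}[Decay for the second fundamental form]
\label{thm:decay}
Let $M$ be a smooth two-sided stable minimal hypersurface, properly immersed in $B_{2R}(y)\subset\R^7$. For $0<\rho\leq R$ we have, with an absolute constant $C$,
\[\frac{1}{\rho^4}\int_{M\cap B_\rho(y)}|A|^2\leq C\Big(\frac{\rho}{R}\Big)^{\frac1{12}}\,\frac{1}{R^4}\int_{M\cap B_{2R}(y)}|A|^2.\]
\end{thm}

The idea is to run Simons' argument for cones on $M$ itself. Write $r=|x|$ and $Q=|\nabla A|^2-\big|\nabla|A|\big|^2$. Stability gives $\int Q\varphi^2\leq\int|A|^2|\nabla\varphi|^2$, and on a minimal cone one has $Q\geq 2|A|^2/r^2$. For $n=6$ the scale-invariant choice is $\varphi=1/r$, for which $|\nabla\varphi|^2\leq\varphi^2/r^2$. Any constant larger than $1$ in place of $2$ would therefore be enough. We show in Lemma \ref{lem:div} that the inequality for cones survives on every minimal hypersurface of $\R^7$, in the form
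\[\frac32\,\frac{|A|^2}{r^4}\leq \frac{1}{r^2}\Big(Q+\frac{|A|^4}{36}\Big)+\dv Z\]
for an explicit vector field $Z$. The divergence contributes only cut-off terms, and the quartic term is small enough to be absorbed by stability.

The ingredients have the following origins. Lemmas \ref{lem:Kato} and \ref{lem:SSY} are the computations of \cite{SSY}, except that in the first we keep track of the direction of differentiation (as is also done in the proof of \cite[Proposition 2.1]{CXY}). The field $Z$ is built from the divergence-free tensor $\frac12|A|^2I-A^2$. This is the stress-energy tensor \cite{BE} of the Gauss map, and pairing it with a radial field is the usual route to monotonicity formulae for harmonic maps. The closest earlier argument that we know is \cite[Section 3]{HLW}. There the same conservation law is paired with the gradient of the Green function, and the error is likewise controlled by the $L^4$ estimate of \cite{SSY}. We pair it with the position vector, whose derivative is explicit in terms of $A$, and use it to cancel the unfavourable term in Lemma \ref{lem:Kato}.

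\section{Proof of Theorem \ref{thm:decay}}
\label{sec:decay}

Throughout, $M$ is the image of a smooth minimal immersion $\iota:S\to U\subset\R^{n+1}$ with unit normal $\nu$, and $B_R(y)$ is an open Euclidean ball. As in \cite{Bel}, areas and integrals over $M\cap D$ are computed on $\iota^{-1}(D)$ in the induced metric. We regard $A$ as the symmetric endomorphism $Av=-D_v\nu$. In an orthonormal frame, the components $h_{ijk}=(\nabla_kA)_{ij}$ are totally symmetric by the Codazzi equation, and $\sum_ih_{iik}=0$ by minimality. Simons' identity \cite{Simons} reads
\begin{equation}
\label{eq:Simons}
\tfrac12\Delta|A|^2=|\nabla A|^2-|A|^4.
\end{equation}
Stability means that
\begin{equation}
\label{eq:stab}
\int|A|^2\varphi^2\leq\int|\nabla\varphi|^2
\end{equation}
for all $\varphi\in C^1_c(S)$, and hence for all compactly supported Lipschitz functions, $\varphi\in C^{0,1}_c(S)$. The function $|A|$ is locally Lipschitz, and its gradient vanishes almost everywhere on $\{A=0\}$. We set $\nabla|A|=0$ on that set and define
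\[Q=|\nabla A|^2-\big|\nabla|A|\big|^2\geq 0.\]

In this section $n=6$. Properness is used only at the very end, to construct a cut-off function. We begin with a Kato inequality.

\begin{lem}
\label{lem:Kato}
For every tangent vector $Y$,
\begin{equation}
\label{eq:Kato}
\langle\nabla|A|^2,Y\rangle\leq Q+\tfrac12|A|^2|Y|^2+3|AY|^2.
\end{equation}
In particular, $\big|\nabla|A|\big|^2\leq\frac72Q$.
\end{lem}

\begin{proof}
Both claims are trivial where $A=0$. At any other point, choose an orthonormal basis in which $A$ is diagonal, with eigenvalues $\lambda_i$. Then $|A|\,\nabla_k|A|=\sum_i\lambda_ih_{iik}$, so $\big|\nabla|A|\big|^2\leq\sum_{i,k}h_{iik}^2$ by the Cauchy--Schwarz inequality. Consequently
\[Q\geq\sum_{i\neq k}\big(h_{iki}^2+h_{kii}^2\big)=2\sum_{i\neq k}h_{iik}^2.\]
Using $\sum_ih_{iik}=0$ and then $2st\leq2s^2+\frac12t^2$, we get
\[\langle\nabla|A|^2,Y\rangle=2\sum_{i\neq k}h_{iik}(\lambda_i-\lambda_k)Y_k\leq Q+\frac12\sum_{i,k}(\lambda_i-\lambda_k)^2Y_k^2.\]
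Since $\tr A=0$, we have $\sum_i(\lambda_i-\lambda_k)^2=|A|^2+6\lambda_k^2$, and \eqref{eq:Kato} follows. For the last claim, use $|AY|\leq|A||Y|$ and take $Y=\frac27|A|^{-1}\nabla|A|$.
\end{proof}

Stability enters the proof of Theorem \ref{thm:decay} only through the next lemma.

\begin{lem}
\label{lem:SSY}
If $M$ is stable, then for every $\varphi\in C^{0,1}_c(S)$
\[\int Q\varphi^2\leq\int|A|^2|\nabla\varphi|^2,\qquad \int|A|^4\varphi^2\leq\int\big|\nabla(|A|\varphi)\big|^2\leq9\int|A|^2|\nabla\varphi|^2.\]
\end{lem}

\begin{proof}
Apply \eqref{eq:stab} to $|A|\varphi$, integrate the mixed term $\frac12\langle\nabla|A|^2,\nabla\varphi^2\rangle$ by parts, and use \eqref{eq:Simons}:
\[\int|A|^4\varphi^2\leq\int\big|\nabla(|A|\varphi)\big|^2=\int\big(|A|^4-Q\big)\varphi^2+\int|A|^2|\nabla\varphi|^2.\]
This gives the first two inequalities. The third follows from the first, because Lemma \ref{lem:Kato} implies $\big|\nabla(|A|\varphi)\big|^2\leq7Q\varphi^2+2|A|^2|\nabla\varphi|^2$.
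\end{proof}

Now choose the origin of $\R^7$ outside $M$, so that $r=|x|$ is smooth and positive on $S$. Let $x^\top=r\nabla r$ be the tangential part of the position vector $x$. The key step is the following pointwise inequality, which uses only minimality.

\begin{lem}
\label{lem:div}
The vector field $Z=r^{-4}\big(\frac{11}8|A|^2x^\top-\frac34A^2x^\top\big)$ satisfies $|Z|\leq\frac{11}{8}|A|^2r^{-3}$ and
\begin{equation}
\label{eq:div}
\frac32\,\frac{|A|^2}{r^4}\leq\frac1{r^2}\Big(Q+\frac{|A|^4}{36}\Big)+\dv Z.
\end{equation}
\end{lem}

\begin{proof}
The bound on $|Z|$ holds because the eigenvalues of $A^2$ lie in $[0,|A|^2]$. Set
\[X=r^{-4}x^\top,\qquad T=\tfrac12|A|^2I-A^2,\qquad\theta=\frac{x\cdot\nu}{r},\]
so that $Z=|A|^2X+\frac34TX$ and $|\nabla r|^2=1-\theta^2$. Differentiating $x^\top=x-r\theta\nu$ gives $\nabla x^\top=I+r\theta A$, and hence
\begin{equation}
\label{eq:DX}
r^4\,\nabla X=I+r\theta A-4\,\nabla r\otimes\nabla r.
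\end{equation}
The trace of \eqref{eq:DX} is $2+4\theta^2$. Using \eqref{eq:Kato} with $Y=-\nabla r/r$, we find
\begin{equation}
\label{eq:first}
\begin{aligned}
r^4\dv(|A|^2X)&=(2+4\theta^2)|A|^2+r\langle\nabla|A|^2,\nabla r\rangle\\
&\geq\tfrac32|A|^2+\tfrac92\theta^2|A|^2-3|A\nabla r|^2-r^2Q.
\end{aligned}
\end{equation}
Next, $T$ is divergence-free, since
\[(\dv A^2)_k=\sum_{i,j}\big(h_{iji}A_{jk}+A_{ij}h_{jki}\big)=\sum_{i,j}A_{ij}h_{ijk}=\tfrac12\nabla_k|A|^2.\]
Thus $\dv(TX)=\langle T,\nabla X\rangle$. As $\tr T=2|A|^2$ and $\langle T,A\rangle=-\tr A^3$, equation \eqref{eq:DX} gives
\begin{equation}
\label{eq:second}
\begin{aligned}
r^4\dv(TX)&=2|A|^2-r\theta\tr A^3-4\Big(\tfrac12(1-\theta^2)|A|^2-|A\nabla r|^2\Big)\\
&=2\theta^2|A|^2+4|A\nabla r|^2-r\theta\tr A^3.
\end{aligned}
\end{equation}
Add $\frac34$ of \eqref{eq:second} to \eqref{eq:first}. The terms in $|A\nabla r|^2$ cancel, and since $|\tr A^3|\leq|A|^3$ we obtain
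\[r^4\dv Z+r^2Q-\tfrac32|A|^2\geq|A|^2\Big(6\theta^2-\tfrac34|\theta|\,r|A|\Big)\geq-\tfrac3{128}\,r^2|A|^4,\]
by completing the square in $|\theta|$. As $\frac3{128}<\frac1{36}$, this proves \eqref{eq:div}.
\end{proof}

Integrating \eqref{eq:div} gives a Hardy inequality with weight $|A|^2$:

\begin{Prop}
\label{Prop:Hardy}
If $M$ is stable, then for every $\eta\in C^{0,1}_c(S)$
\begin{equation}
\label{eq:Hardy}
\Bigg(\int\frac{|A|^2}{r^4}\,\eta^2\Bigg)^{\frac12}\leq22\,\Bigg(\int\frac{|A|^2}{r^2}\,|\nabla\eta|^2\Bigg)^{\frac12}.
\end{equation}
\end{Prop}

\begin{proof}
Let $a$ and $b$ denote the square roots on the left and on the right of \eqref{eq:Hardy}. For $\varphi=\eta/r$ we have $|\nabla\varphi|\leq|\eta|/r^2+|\nabla\eta|/r$, so Lemma \ref{lem:SSY} gives
\[\int\Big(Q+\frac{|A|^4}{36}\Big)\frac{\eta^2}{r^2}\leq\Big(1+\frac9{36}\Big)\int|A|^2|\nabla\varphi|^2\leq\frac54(a+b)^2.\]
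The bound on $|Z|$ gives $\int\eta^2\dv Z=-2\int\eta\langle\nabla\eta,Z\rangle\leq\frac{11}4ab$. Multiplying \eqref{eq:div} by $\eta^2$ and integrating, we therefore get
\[\tfrac32a^2\leq\tfrac54(a+b)^2+\tfrac{11}4ab.\]
This is $a^2\leq21ab+5b^2$, which implies $a\leq22b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Take as origin any point $z\in B_{R/2}(y)\setminus M$, so that $r=|x-z|$. Let $\zeta\geq0$ be a Lipschitz function of $r$ with $\zeta=1$ for $r\leq R$, $\zeta=0$ for $r\geq\frac32R$, and $|\nabla\zeta|\leq2/R$. By properness, $\eta=r^{-\frac1{24}}\zeta$ belongs to $C^{0,1}_c(S)$. It vanishes outside $B_{2R}(y)$ and satisfies
\[\frac{|\nabla\eta|}{r}\leq\frac1{24}\,\frac{\eta}{r^2}+2R^{-2-\frac1{24}}.\]
With $a$ as above, \eqref{eq:Hardy} yields
\[a\leq\frac{22}{24}\,a+44\,R^{-2-\frac1{24}}\Bigg(\int_{M\cap B_{2R}(y)}|A|^2\Bigg)^{\frac12}.\]
Since $a$ is finite, we can absorb the first term on the right. For $\rho\leq R$ it follows that
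\[\rho^{-4-\frac1{12}}\int_{M\cap B_\rho(z)}|A|^2\leq a^2\leq528^2\,R^{-4-\frac1{12}}\int_{M\cap B_{2R}(y)}|A|^2.\]
As $M$ has zero Lebesgue measure in $\R^7$, we may let $z\to y$ and conclude by Fatou's lemma.
\end{proof}

\section{Proof of Theorems \ref{thm:Bernstein} and \ref{thm:curv}}

We may assume $n=6$, by a familiar device (used also in \cite{Flo,HLW}). If $n<6$, replace $M$ by $M\times\R^{6-n}$. This is minimal, two-sided and properly immersed in $U\times\R^{6-n}$, and has the same $|A|$. It is stable, by \eqref{eq:stab} on each slice and Fubini's theorem. A ball of radius $s$ about the origin of $\R^7$ lies in $B_s(0)\times(-s,s)^{6-n}$, so $\Lambda$ and $E$ increase at most by the factor $2^{6-n}$.

Below, $C$ denotes absolute constants. Testing \eqref{eq:stab} with a linear cut-off between the radii $2R$ and $3R$ gives
\begin{equation}
\label{eq:energy}
\int_{M\cap B_{2R}(0)}|A|^2\leq\frac{1}{R^2}\,\Hc^6(M\cap B_{3R}(0))\qquad\text{whenever }B_{4R}(0)\subset U.
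\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Bernstein}]
By Theorem \ref{thm:decay} and \eqref{eq:energy}, for $0<\rho\leq R$ we have
\[\frac1{\rho^4}\int_{M\cap B_\rho(0)}|A|^2\leq C\Lambda\Big(\frac\rho R\Big)^{\frac1{12}}.\]
Letting $R\to\infty$ for each fixed $\rho$, we obtain $A\equiv0$. The image of each component of $S$ is then an open subset of an affine hyperplane. By properness it is also closed, so it is the whole hyperplane.
\end{proof}

\begin{oss}
The same proof works under the weaker hypothesis
\[\liminf_{R\to\infty}R^{-n-\frac1{12}}\,\Hc^n(M\cap B_R(0))=0.\]
\end{oss}

For Theorem \ref{thm:curv} we also need the classical mean value inequality on a properly immersed minimal submanifold (see \cite[Chapter 1]{CM}). Let $y=\iota(p)$ and $B_\rho(y)\subset\subset U$. If $f\geq0$ is smooth on $S$ and $\Delta f\geq-\lambda\rho^{-2}f$ on $M\cap B_\rho(y)$, with $\lambda\geq0$, then
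\begin{equation}
\label{eq:mean}
f(p)\leq\frac{e^{\lambda/2}}{\omega_6\,\rho^6}\int_{M\cap B_\rho(y)}f,
\end{equation}
where $\omega_6$ is the volume of the unit ball in $\R^6$. We apply it at a point chosen by the standard selection argument, as in Choi--Schoen \cite{CS}.

\begin{proof}[Proof of Theorem \ref{thm:curv}]
Under the hypotheses of (ii), \eqref{eq:energy} gives $E\leq C\Lambda$. It therefore suffices to prove (i), and by scaling we take $R=1$.

Let $m$ be the maximum of $(1-|x|)|A|$ on the compact set $\iota^{-1}\big(\overline{B_1(0)}\big)$. We may assume that this set is non-empty and that $m>0$. Let $p$ be a maximum point, and put
\[y=\iota(p),\qquad K=|A|(p),\qquad d=\tfrac12(1-|y|),\qquad\rho=\min\{d,1/K\}.\]
Thus $m=2Kd$ and $\rho\leq d\leq\frac12$. On $M\cap B_d(y)$ we have $1-|x|\geq d$, hence $|A|\leq2K$, and \eqref{eq:Simons} gives $\Delta|A|^2\geq-8K^2|A|^2\geq-8\rho^{-2}|A|^2$. We apply \eqref{eq:mean} to $f=|A|^2$, and then Theorem \ref{thm:decay} in $B_1(y)\subset B_2(0)$:
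\[(K\rho)^2\leq\frac{C}{\rho^4}\int_{M\cap B_\rho(y)}|A|^2\leq C\rho^{\frac1{12}}E.\]
If $\rho=d$, this gives $m\leq CE^{1/2}$. If $\rho=1/K$, it gives $m\leq K\leq(CE)^{12}$. Since $|A|\leq2m$ on $M\cap B_{1/2}(0)$, the proof is complete.
\end{proof}

\appendix

\section{Intrinsic area growth}

Proposition \ref{Prop:Hardy} allows arbitrary test functions on $S$ and does not need properness. It therefore also gives a direct proof of the intrinsic version of Theorem \ref{thm:Bernstein}, which Florit-Simon \cite[Theorem 1.3]{Flo} deduced from \cite{Bel}. This is not used above.

\begin{cor}
Let $\iota:S\to\R^7$ be a complete, connected, two-sided stable minimal immersion of a $6$-manifold. Suppose that the geodesic balls $D_R$ about some $p\in S$ have volume at most $\Lambda R^6$ for all $R>0$. Then $A\equiv0$.
\end{cor}

\begin{proof}
Choose the origin outside the null set $\iota(S)$. We have
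\[\dv(r^{-2}x^\top)=r^{-2}\big(6-2|\nabla r|^2\big)\geq4r^{-2}.\]
Multiplying by $f^2$, integrating by parts and using the Cauchy--Schwarz inequality, we obtain Carron's inequality \cite{Car}: $4\int r^{-2}f^2\leq\int|\nabla f|^2$ for $f\in C^{0,1}_c(S)$. Take $f=|A|\varphi$, with $\varphi$ a linear cut-off between $D_R$ and $D_{2R}$. Lemma \ref{lem:SSY} and then \eqref{eq:stab} give
\[\int_{D_R}\frac{|A|^2}{r^2}\leq\frac{9}{4R^2}\int_{D_{2R}}|A|^2\leq C\Lambda R^2.\]
For an integer $k\geq1$, let $\eta=1$ on $D_{2^k}$, $\eta=0$ outside $D_{2^{2k}}$, and $\eta=2-\frac1k\log_2\operatorname{dist}_S(p,\cdot)$ in between. By the last estimate, each of the $k$ intermediate dyadic annuli contributes at most $C\Lambda/k^2$ to $\int r^{-2}|A|^2|\nabla\eta|^2$. Hence \eqref{eq:Hardy} gives $\int_{D_{2^k}}r^{-4}|A|^2\leq C\Lambda/k$, and we let $k\to\infty$.
\end{proof}

\end{document}
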